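\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\fm}{\mathrm{fm}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\cc}[1]{\textup{\textsf{#1}}}
\newcommand{\problem}[3]{\par\medskip\noindent\underline{\textbf{#1}}\par\nopagebreak
  \noindent\begin{tabular}{@{}l@{\ \ }p{0.8\textwidth}@{}}
  INSTANCE: & #2\\ QUESTION: & #3\end{tabular}\par\medskip}

\begin{document}

\title{Finitely Bounded Homogeneity Is Hard in Two Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydval proved that it is \cc{2NEXPTIME}-hard to decide whether the finite models
of a universal first-order sentence have the amalgamation property. We give a
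short direct proof. It translates a tiling problem into two axiom schemes, needs
no auxiliary predicates for counting, and constructs all amalgams by a single
rule. The same construction yields short proofs of the two theorems from which
the bound was originally derived: the inside-out reduction, and the hardness of
reduct containment for free amalgamation classes.
\end{abstract}

\maketitle

\section{Introduction}

A countable relational structure is \emph{homogeneous} if its automorphisms
extend all isomorphisms between its finite substructures. Fra\"iss\'e's theorem
reduces the existence of such structures to finite combinatorics. Over a finite
relational signature, a nonempty class of finite structures that is closed under
isomorphisms and substructures consists of the finite structures embeddable into
some homogeneous structure precisely when it has the \emph{amalgamation property}
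(AP)~\cite{Hodges}. The class is \emph{finitely bounded} if it is the class
$\fm(\Phi)$ of finite models of a universal first-order sentence $\Phi$.
Recognising descriptions of finitely bounded homogeneous structures thus leads to
the following problem.

\problem{Amalgamation Decision Problem (ADP)}
{A universal sentence $\Phi$ with a finite relational signature.}
{Is $\fm(\Phi)$ a class with the AP?}

The strong and the free variant of the AP, abbreviated SAP and FAP, are defined
in Section~\ref{sec:prelim}.

\subsection{Lower bounds}

Our purpose is to give a simple proof of the following theorem of
Rydval~\cite[Theorems~1.1 and~1.4, Corollary~1.5]{InsideOut}. The proof is in
Section~\ref{sec:hardness}, and its only external ingredient is the hardness of
the tiling problem that is also the starting point in~\cite{InsideOut}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
The ADP is \cc{2NEXPTIME}-hard under polynomial-time many-one reductions. This
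holds even under the promise that $\fm(\Phi)$ either has the SAP or does not
have the AP.
\end{restatable}

The original proof composes two reductions. The first turns the tiling of a
square of side $2^{2^n}$ into a containment between reducts of two classes. It
represents grid points by pairs of elements, and it increments their coordinates
with $2n+6$ auxiliary predicates, which guess where a carry stops and propagate
this information. The second reduction turns containment into amalgamation and
is verified by a case analysis of one-point diagrams.

We go from tiling to amalgamation in one step, with two simplifications. First,
grid points are single elements whose digits are addressed through one shared
pair of parameters. An increment is then checked by comparing neighbouring
digits, and all the auxiliary predicates disappear. Second, the tiling
constraint is guarded by just two atoms. If their tuples come from different
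sides of a diagram, then none of the relevant tiles has been chosen yet, and all
of them can be copied from a fixed tiling. This rule handles arbitrary diagrams
at once.

Theorem~\ref{thm:main} therefore no longer depends on the two intermediate
results~\cite[Theorems~1.4 and~1.1]{InsideOut}. They are of independent
interest, so we also prove them, in Section~\ref{sec:insideout}. In both,
$\Phi_1$ and $\Phi_2$ are universal sentences, $\tau$ is a common subset of their
signatures, and $|^\tau$ denotes the passage to $\tau$-reducts.

\begin{restatable}{theorem}{rcpthm}\label{thm:rcp}
Deciding $\fm(\Phi_1)|^\tau\subseteq\fm(\Phi_2)|^\tau$ is \cc{2NEXPTIME}-hard,
even under the promise that both $\fm(\Phi_1)$ and $\fm(\Phi_2)$ have the FAP.
\end{restatable}

\begin{restatable}{theorem}{iothm}\label{thm:io}
From $(\Phi_1,\Phi_2,\tau)$ one can compute in polynomial time a universal
sentence $\Phi$ for which the following are equivalent:
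\begin{enumerate}
\item $\fm(\Phi)$ has the SAP;
\item $\fm(\Phi)$ has the AP;
\item $\fm(\Phi_1)$ has the SAP and $\fm(\Phi_1)|^\tau\subseteq\fm(\Phi_2)|^\tau$.
\end{enumerate}
\end{restatable}

\subsection{Wider research context}

The ADP is decidable for binary signatures~\cite{Lachlan,ASNP}; to our knowledge,
its decidability in general is open. Rydval first obtained \cc{EXPSPACE}-hardness
in~\cite{ICALP}, and recently proved \cc{2EXPTIME}-hardness for Horn
sentences~\cite{Horn}. His article~\cite{InsideOut} also treats inputs given as
lists of forbidden substructures, conditional decidability via Ramsey expansions,
and homogenizability. We do not address these three topics.

Several of our ingredients are borrowed. Activating a constraint by placing
parameters on opposite sides of a diagram, and using padding atoms to control the
other diagrams, is the mechanism of~\cite{ICALP,InsideOut,Horn}. Labelling
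elements with counters so that every admissible instance inherits a tiling from
the grid follows~\cite{BourhisLutz,InsideOut}. Addressing $2^n$ digits by tuples
over two elements is familiar from Gr\"adel's lower bound for the guarded
fragment~\cite{Graedel} and is used in~\cite{InsideOut} as well. The subtraction
identity in Lemma~\ref{lem:grid} is folklore; see~\cite[Chapter~2]{Warren}. What
we contribute is the shorter construction and its verification.

\subsection{Organisation of the article}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:hardness} proves
Theorem~\ref{thm:main}. Section~\ref{sec:insideout}, which is not needed for
that theorem, proves Theorems~\ref{thm:rcp} and~\ref{thm:io}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and sentences}

We write $[n]=\{1,\dots,n\}$. Signatures are finite and relational, with positive
arities. A structure $\struct A$ has domain $A$, possibly empty, and
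substructures are induced. A \emph{homomorphism} preserves all relations; an
\emph{embedding} is an isomorphism onto a substructure. A \emph{universal
sentence} has the form $\forall\bar x\,\phi$, where $\bar x$ is nonempty and
$\phi$ is quantifier-free and may use equality. We specify such a sentence by a
list of axioms, meaning the universal closure of their conjunction.

\subsection{Amalgamation}

A \emph{diagram} in $\fm(\Phi)$ consists of two \emph{sides}
$\struct B_1,\struct B_2\in\fm(\Phi)$ that induce the same structure on
$B_1\cap B_2$. An \emph{amalgam} is a structure $\struct C\in\fm(\Phi)$ with
embeddings $f_i\colon\struct B_i\to\struct C$ that agree on $B_1\cap B_2$. It is
\emph{strong} if $f_1(B_1)\cap f_2(B_2)=f_1(B_1\cap B_2)$. After restricting and
renaming, a strong amalgam has domain $B_1\cup B_2$ and contains both sides as
substructures. The class has the AP (the SAP) if every diagram has an amalgam (a
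strong amalgam). It has the FAP if it always contains the structure
$\struct B_1\cup\struct B_2$, formed by taking unions of the domains and of the
relations.

Call a tuple \emph{one-sided} if all its entries lie in $B_1$ or all lie in
$B_2$, and \emph{crossing} otherwise. The relations of
$\struct B_1\cup\struct B_2$ contain only one-sided tuples, and both sides remain
substructures when crossing tuples are added.

\begin{lemma}\label{lem:sides}
If $(\bar a,\bar x)$ and $(\bar b,\bar x)$ are one-sided, then
$(\bar a,\bar b,\bar x)$ is one-sided or $(\bar a,\bar b)$ is crossing.
\end{lemma}

\begin{proof}
Suppose that $(\bar a,\bar b,\bar x)$ has an entry in $B_1\setminus B_2$ and an
entry in $B_2\setminus B_1$. Neither occurs in $\bar x$, since otherwise one of
the two given tuples would contain both. So both occur in $(\bar a,\bar b)$.
\end{proof}

\section{Hardness of the ADP}\label{sec:hardness}

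This section proves our main statement, which we recall.

\mainthm*

\subsection{The tiling problem}

For $n\geq1$, the \emph{grid} $\struct G_n$ has domain
$G_n=\{0,\dots,2^{2^n}-1\}^2$ and three binary relations. The relation $S_0$
contains only the loop at $(0,0)$, while $S_1$ and $S_2$ consist of the pairs
$(p,q)$ with $q-p=(1,0)$ and $q-p=(0,1)$, respectively.

\problem{Doubly Exponential Tiling}
{A number $n\geq1$ in unary and a finite $\{S_0,S_1,S_2\}$-structure $\struct T$.}
{Is there a homomorphism $\struct G_n\to\struct T$?}

The elements of $T$ are the tiles. Taking $S_0^{\struct T}=\{(t,t)\}$ prescribes
the tile $t$ in the corner, which gives the standard \cc{2NEXPTIME}-hard problem
used in~\cite{InsideOut}.\footnote{In~\cite{BourhisLutz}, the hardness is stated
with tiles $t_0,\dots,t_n$ prescribed at $(0,0),\dots,(0,n)$. To pass to a single
corner tile, add a fresh copy $t_i'$ of each $t_i$ with the same compatibilities,
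delete the $S_2$-pairs $(t_i',s)$ with $i<n$ and $s\neq t_{i+1}'$, and prescribe
$t_0'$.}

\subsection{Positions}

Let $C_1,C_2$ be symbols of arity $n+1$, and let $u,v$ be elements, possibly
equal, of a structure interpreting them. For $0\leq i<2^n$, let
$\langle i\rangle$ be the $n$-digit binary expansion of $i$, most significant
digit first, written with $u$ for $0$ and $v$ for $1$. Every element $x$ has a
\emph{position} $\pos_{uv}(x)\in G_n$: for $j\in[2]$, the digit of weight $2^i$
in its $j$-th coordinate is $1$ if and only if $C_j(x,\langle i\rangle)$ holds.
The position depends only on the substructure on $\{u,v,x\}$.

\begin{lemma}\label{lem:grid}
For $k\in\{0,1,2\}$, one can compute in time polynomial in $n$ a quantifier-free
$\{C_1,C_2\}$-formula $\gamma_k(u,v,x,y,\bar z,\bar z')$ such that, in every
structure,
\[
\forall\bar z,\bar z'\,\gamma_k\ \text{ holds at }(u,v,x,y)
\quad\Longleftrightarrow\quad
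\bigl(\pos_{uv}(x),\pos_{uv}(y)\bigr)\in S_k^{\struct G_n}.
\]
\end{lemma}

\begin{proof}
Let $a,b$ be numbers with binary digits $a_i,b_i$ for $0\leq i<m$, where $m=2^n$.
Let $d_i\in\{0,1\}$ indicate that $a_i\neq b_i$, and let $c_i\in\{0,1\}$ indicate
that $a_i>b_i$. Then $b_i-a_i=d_i-2c_i$. For $\varepsilon\in\{0,1\}$, the
equation $b=a+\varepsilon$ therefore says that
$\sum_i d_i2^i=\varepsilon+\sum_i c_i2^{i+1}$. Comparing digits, we get
\begin{equation}\label{eq:add}
b=a+\varepsilon\quad\Longleftrightarrow\quad
d_0=\varepsilon,\quad c_{m-1}=0,\quad\text{and}\quad
d_{i+1}=c_i\ \text{ for all }i<m-1.
\end{equation}

It remains to transcribe this. For $n$-tuples $\bar z,\bar z'$, put
\begin{align*}
\mathrm{addr}&\coloneqq\bigwedge_{l\in[n]}(z_l=u\vee z_l=v),\\
\mathrm{next}&\coloneqq\mathrm{addr}\wedge\bigvee_{r\in[n]}
\Bigl(\bigwedge_{l<r}(z_l=z_l')\wedge(z_r=u\wedge z_r'=v)\wedge
\bigwedge_{l>r}(z_l=v\wedge z_l'=u)\Bigr).
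\end{align*}
Whether or not $u=v$, the first formula defines the tuples $\langle i\rangle$
and the second defines the pairs $(\langle i\rangle,\langle i+1\rangle)$ with
$i<m-1$. Abbreviate $\neg(C_j(x,\bar z)\Leftrightarrow C_j(y,\bar z))$ by
$\mathsf d_j(\bar z)$, and $C_j(x,\bar z)\wedge\neg C_j(y,\bar z)$ by
$\mathsf c_j(\bar z)$. Reading $\varepsilon$ as a truth value, put
\[
\alpha_{j,\varepsilon}\coloneqq
\bigl(\mathsf d_j(u,\dots,u)\Leftrightarrow\varepsilon\bigr)\wedge
\neg\mathsf c_j(v,\dots,v)\wedge
\bigl(\mathrm{next}\Rightarrow
(\mathsf d_j(\bar z')\Leftrightarrow\mathsf c_j(\bar z))\bigr).
\]
By~\eqref{eq:add}, the formula $\forall\bar z,\bar z'\,\alpha_{j,\varepsilon}$
says that the $j$-th coordinate of $\pos_{uv}(y)-\pos_{uv}(x)$ is $\varepsilon$.
So we may take $\gamma_1\coloneqq\alpha_{1,1}\wedge\alpha_{2,0}$,
$\gamma_2\coloneqq\alpha_{1,0}\wedge\alpha_{2,1}$, and
\[
\gamma_0\coloneqq\Bigl(\mathrm{addr}\Rightarrow\bigwedge_{j\in[2]}
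\bigl(\neg C_j(x,\bar z)\wedge\neg C_j(y,\bar z)\bigr)\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The idea is that a pair $(u,v)$ describes a grid, an element $w$ asks for a
tiling, and the tiles are stored on tuples containing all three. Thus no tiling
is required until $u$, $v$ and $w$ meet in one structure.

Fix an instance $(n,\struct T)$. The signature consists of $C_1,C_2$, a ternary
symbol $F$, and $4$-ary symbols $E_0,E_1,E_2$ and $P_t$ for $t\in T$. Let
$\theta_t\coloneqq P_t\wedge\bigwedge_{s\neq t}\neg P_s$, with the same arguments
in all atoms. The sentence $\Phi$ has the following axioms, for $k\in\{0,1,2\}$:
\begin{align}
E_k(u,v,x,y)&\Rightarrow\gamma_k(u,v,x,y,\bar z,\bar z'),
\tag{A1}\label{A1}\\
E_k(u,v,x,y)\wedge F(w,x,y)&\Rightarrow
\bigvee_{(s,t)\in S_k^{\struct T}}
\bigl(\theta_s(u,v,w,x)\wedge\theta_t(u,v,w,y)\bigr).
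\tag{A2}\label{A2}
\end{align}
It is computable in polynomial time. By Lemma~\ref{lem:grid}, axiom~\eqref{A1}
says that $E_k(u,v,x,y)$ implies
$(\pos_{uv}(x),\pos_{uv}(y))\in S_k^{\struct G_n}$. We show that a homomorphism
$\struct G_n\to\struct T$ yields the SAP, and that the AP yields such a
homomorphism.

``Tiling $\Rightarrow$ SAP'' Let $h\colon\struct G_n\to\struct T$ be a
homomorphism, and let $\struct B_1,\struct B_2$ be a diagram in $\fm(\Phi)$.
Obtain $\struct C$ from $\struct B_1\cup\struct B_2$ by the following rule:
\begin{center}
for every crossing triple $(u,v,w)$ and every $x$, add $(u,v,w,x)$ to
$P_{h(\pos_{uv}(x))}$.
\end{center}
Positions are computed in $\struct B_1\cup\struct B_2$ and are not affected by
the rule. Only crossing tuples are added, so both sides are substructures of
$\struct C$. Every tuple in $E_k$ lies in one side, and the positions in question
are the same there as in $\struct C$. Hence $\struct C$ satisfies~\eqref{A1}.

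Suppose that the premise of~\eqref{A2} holds at $u,v,w,x,y$. If these five
elements lie in one side, then the conclusion holds in that side, and so in
$\struct C$. Otherwise $(u,v,w)$ is crossing by Lemma~\ref{lem:sides}, so all
$P$-tuples beginning with $(u,v,w)$ come from the rule. Therefore
$\theta_s(u,v,w,x)$ and $\theta_t(u,v,w,y)$ hold for $s=h(\pos_{uv}(x))$ and
$t=h(\pos_{uv}(y))$. We have $(s,t)\in S_k^{\struct T}$ by~\eqref{A1}, because
$h$ is a homomorphism. Thus $\struct C$ is a strong amalgam.

``AP $\Rightarrow$ Tiling'' Take three distinct elements $u,v,w$ outside $G_n$.
Define $\struct B_1$ on $G_n\cup\{u,v\}$ by
\begin{align*}
C_j&=\{(p,\langle i\rangle)\mid p\in G_n,
\text{ the digit of weight $2^i$ in $p_j$ is }1\},\\
E_k&=\{(u,v,p,q)\mid(p,q)\in S_k^{\struct G_n}\},
\end{align*}
and define $\struct B_2$ on $G_n\cup\{w\}$ by $F=\{w\}\times G_n\times G_n$. All
other relations are empty. Then $\struct B_1\models\Phi$, since
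$\pos_{uv}(p)=p$ for all $p\in G_n$ and $F$ is empty. Also
$\struct B_2\models\Phi$, since every $E_k$ is empty. Neither structure has a
tuple inside $G_n$, so they form a diagram.

Take an amalgam, and denote the images of elements by the same letters. The
premise of~\eqref{A2} holds at $u,v,w,p,q$ for every
$(p,q)\in S_k^{\struct G_n}$. Each $p\in G_n$ occurs in such a pair, so
$\theta_t(u,v,w,p)$ holds for some $t\in T$, which is unique by the definition of
$\theta_t$. Call it $h(p)$. Now~\eqref{A2} states that $h$ is a homomorphism
$\struct G_n\to\struct T$.
\end{proof}

\section{Reduct Containment and the Inside-Out Reduction}\label{sec:insideout}

Separating the two axioms gives the hardness of reduct containment.

\rcpthm*

\begin{proof}
Given $(n,\struct T)$, let $\tau=\{E_0,E_1,E_2\}$, and let $\Phi_1$ consist of the
axioms~\eqref{A1}. Let $\Phi_2$ arise from~\eqref{A2} by deleting the $F$-atom
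and the argument $w$, so that each $P_t$ becomes ternary. Both sentences only
constrain the substructures on the entries of $E_k$-tuples. These tuples are
one-sided in any union $\struct B_1\cup\struct B_2$, so both classes have the FAP.

If $h\colon\struct G_n\to\struct T$ is a homomorphism and
$\struct A\models\Phi_1$, then putting each $(u,v,x)$ into $P_{h(\pos_{uv}(x))}$
expands $\struct A|^\tau$ to a model of $\Phi_2$. Conversely, let $\struct B_1$ be
the structure on $G_n\cup\{u,v\}$ from the last proof, which
satisfies~\eqref{A1}. If $\struct B_1|^\tau$ expands to a model of $\Phi_2$, then
sending $p$ to the unique $t$ with $\theta_t(u,v,p)$ is a homomorphism
$\struct G_n\to\struct T$.
\end{proof}

The two guards of~\eqref{A2} work equally well for an arbitrary universal
sentence in place of the tiling constraint.

\iothm*

\begin{proof}
Let $\sigma_i$ be the signature of $\Phi_i$. By renaming symbols and adding dummy
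variables, assume that $\sigma_1\cap\sigma_2=\tau$ and
$\Phi_i=\forall\bar x\,\phi_i(\bar x)$ for one $m$-tuple $\bar x$. Extend
$\sigma_1$ by a unary symbol $U$, by $(m+1)$-ary symbols $E,F$, and, for each
$X\in\sigma_2\setminus\tau$, by a symbol $X'$ with two more arguments than $X$.
Obtain $\phi_2'$ from $\phi_2$ by replacing each atom $X(\bar y)$ with
$X\in\sigma_2\setminus\tau$ by $X'(u,w,\bar y)$. Writing $U(\bar x)$ for
$\bigwedge_iU(x_i)$, let $\Phi$ have the axioms
\begin{align}
U(\bar x)&\Rightarrow\phi_1(\bar x),\tag{B1}\label{B1}\\
U(\bar x)\wedge E(u,\bar x)\wedge F(w,\bar x)&\Rightarrow\phi_2'(u,w,\bar x).
\tag{B2}\label{B2}
\end{align}
The \emph{$U$-part} of a structure is the $\sigma_1$-reduct of its substructure
on $U$. Axiom~\eqref{B1} says that the $U$-part satisfies $\Phi_1$. In the
expansions below, unmentioned relations are empty.

``$(1)\Rightarrow(2)$'' Every strong amalgam is an amalgam.

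``$(2)\Rightarrow(3)$'' Given a diagram $\struct B_1,\struct B_2$ in
$\fm(\Phi_1)$, put all elements into $U$, and put $(b,\dots,b)$ into $E$ for each
$b\in B_1\setminus B_2$. This is a diagram in $\fm(\Phi)$. The relation $E$
prevents an amalgam from identifying such a $b$ with an element of $B_2$. So the
$U$-part of any amalgam is a strong amalgam in $\fm(\Phi_1)$.

Next, let $\struct A\in\fm(\Phi_1)$, and expand it by $U=A$. Extend it once by a
new element $u$ with $E=\{u\}\times A^m$, and once by a new element $w$ with
$F=\{w\}\times A^m$. The two extensions form a diagram in $\fm(\Phi)$. Given an
amalgam, interpret each $X\in\sigma_2\setminus\tau$ by the tuples $\bar a$ over
$A$ for which $X'(u,w,\bar a)$ holds there. By~\eqref{B2}, this expands
$\struct A|^\tau$ to a model of $\Phi_2$.

``$(3)\Rightarrow(1)$'' Let $\struct B_1,\struct B_2$ be a diagram in
$\fm(\Phi)$. Their $U$-parts have a strong amalgam $\struct D\models\Phi_1$ on
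$U^{\struct B_1}\cup U^{\struct B_2}$, and $\struct D|^\tau$ has an expansion
$\struct D'\models\Phi_2$. Obtain $\struct C$ from $\struct B_1\cup\struct B_2$
by adding the crossing tuples of $\struct D$ to their relations, and by adding
$(u,w,\bar a)$ to $X'$ whenever $(u,w)$ is crossing and
$\bar a\in X^{\struct D'}$. Both sides are substructures of $\struct C$, and its
$U$-part is $\struct D$, so~\eqref{B1} holds. Suppose that the premise
of~\eqref{B2} holds at $u,w,\bar x$. If this tuple is one-sided, then the
conclusion is inherited from a side. Otherwise $(u,w)$ is crossing by
Lemma~\ref{lem:sides}. Then $\phi_2'(u,w,\bar x)$ has the same truth value in
$\struct C$ as $\phi_2(\bar x)$ has in $\struct D'$, so it is true. Hence
$\struct C$ is a strong amalgam.
\end{proof}

\end{document}
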